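# Complete identification of causal effects in marginalized local independence graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Local independence graphs describe how the intensities of counting processes depend on the past. Several graphical conditions are known to be sufficient for identifying the effect of changing an intensity when some processes are unobserved. We give a condition that is both necessary and sufficient, for processes with bounded, positive rates. It allows feedback, dynamic treatment regimes and any collection of experiments, and it can be checked in polynomial time. For recurrent processes it is a cyclic version of the hedge criterion. When some processes have at most one event, more effects are identified, because very early events act as natural experiments.

We also solve the problem when the graph is unknown. Every Markov equivalence class has a greatest element, also in the presence of experiments, and an effect is identified under faithfulness if and only if this one graph satisfies our condition. For the effect on the whole observed system there is a dichotomy: it is identified at every faithful model of the class or at none.

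## 1. Introduction

Many causal questions concern events in continuous time. One may ask what would happen if a treatment were started earlier, given more often, or prevented. Such interventions replace the intensity of a counting process. Before estimating their effect, one must know whether it is *identified*, that is, determined by the distribution of the observed processes.

Local independence was introduced by Schweder [24], and Didelez [3] developed its graphical theory for point processes. Røysland [21] and Didelez [4] gave graphical conditions for identification, and Eichler and Didelez [5] did so for time series. The work closest to ours is that of Røysland et al. [22], who showed that re-weighting identifies an effect when the unobserved processes are *eliminable*. They noted that the complete theory available for directed acyclic graphs does not transfer easily to continuous time. More recently, Ryalen et al. [23] proved a g-formula for marked point processes, and Boeken and Mooij [1] a do-calculus for stochastic differential equations. These results give sufficient conditions and take the causal structure as known. To our knowledge, a necessary and sufficient condition has remained open.

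For random variables on an acyclic graph, the algorithm of Tian and Pearl [26] is complete [11, 25], and the obstruction to identification is called a *hedge* [25]. There are extensions to collections of experiments [15, 16] and to Markov equivalence classes [12]. The known versions for cyclic structural models [8] and for summary graphs of time series [7] treat the nodes of a directed cycle as confounded.

In this paper, we characterize identification for multivariate counting processes. Directed cycles turn out not to act as confounding. The answer does depend on which processes can have only one event, so it cannot be read from the graph alone as in the acyclic theory. Our proof of necessity perturbs an arbitrary given model, and hence says at which models identification fails.

This allows us to dispense with knowledge of the graph. Mogensen and Hansen [19] proved that each Markov equivalence class of marginalized local independence graphs has a greatest element, which can be constructed from the independences. We use their idea to show that the faithful models which reproduce the data are exactly the models of a single graph which reproduce the data. The two identification problems then coincide.

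Section 2 introduces graphs, models and interventions. Section 3 treats a known graph, and Section 4 an unknown graph. Section 5 discusses the scope of the results. Proofs are collected in the supplementary Section A.

## 2. Graphs and causal models

### 2.1. Graph theory

A *directed mixed graph* (DMG) has directed edges ($\to$) and bidirected edges ($\leftrightarrow$). Cycles and loops are allowed. We write $\mathcal G_F$ for the subgraph induced by $F$, $\mathrm{pa}(S)$ for the parents of $S$, and $An(S)\supseteq S$ for its ancestors. The *districts* of a DMG are the connected components of its bidirected part.

A non-endpoint node of a walk is a *collider* if both neighboring edges have heads at it. A nontrivial walk from $\alpha\notin C$ to $\beta$ is *$\mu$-connecting given $C$* if its colliders are in $An(C)$, its noncolliders are outside $C$, and it ends with a head at $\beta$. Let $\mathcal I(\mathcal G)$ be the set of triples $(\alpha,\beta,C)$, $\alpha\notin C$, for which there is no such walk.

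The *latent projection* of a graph on $V$ has an edge between two nodes of $V$ whenever they are joined by a collider-free walk with the same end marks and with interior outside $V$.

**Theorem 2.1** ([19, Theorems 3.12 and 5.9]).

1. Latent projection on $V$ preserves $\mu$-separation among the nodes of $V$.
2. Every DMG $\mathcal G$ has a supergraph $\mathcal N(\mathcal G)$, determined by $\mathcal I(\mathcal G)$, which contains every DMG with the same independence model. Every DMG between $\mathcal G$ and $\mathcal N(\mathcal G)$ has this independence model.

The edges of $\mathcal N(\mathcal G)$ are given by the *potential parents* and *potential siblings* of [19].

### 2.2. Counting process models

Let $V$ index $n$ observed counting processes on $[0,T]$, all starting at zero. Each node is known to be either *recurrent* or *single-event*. Put $R^v_t=1$ for a recurrent node and $R^v_t=1\{X^v_{t-}=0\}$ for a single-event node. We say that $v$ is *at risk* when $R^v_t=1$.

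**Definition 2.2** (Model). A *model* consists of a finite set $L$ of latent nodes of either type, a directed graph on $V\cup L$ with a loop at every node, and intensities $\lambda^v_t=R^v_tr^v_t$. The *rate* $r^v_t$ is a measurable function of $t$ and of the paths of the parents of $v$ before $t$, and it is bounded between two positive constants.

From now on, $\mathcal G$ is a DMG on $V$ with both loops at every node. We let $\mathcal M(\mathcal G)$ be the class of models whose latent projection is a subgraph of $\mathcal G$.

Let $\nu$ be the law of independent processes with all rates equal to one, and let $\nu_K$ be its margin on $K$. Define

$$
Z^v_t=\prod_{s\le t:\ \Delta X^v_s=1} r^v_s\ \exp\Big(\int_0^t R^v_s(1-r^v_s)\,ds\Big),\qquad Z_t^K=\prod_{v\in K}Z_t^v,
$$

and omit the subscript when $t=T$. Identities between densities are understood $\nu$-almost everywhere. We use two standard facts [2, 13].

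- **(F1)** For bounded, nonnegative rates, a law on $[0,t]$ has these rates if and only if its density with respect to $\nu$ is $\prod_v Z^v_t$. Freezing the paths outside $K$, it follows that integrating $Z^K$ over the paths of $K$ after $t$ gives $Z^K_t$. In particular, $\int Z^K d\nu_K=1$.
- **(F2)** The intensity in a smaller filtration is the conditional expectation of the intensity given the smaller past.

Thus the density $q$ of $X^V$ determines bounded *observed rates*. If $Z^v[q]$ is the factor computed from the observed rate of $v$, then $q=\prod_{v\in V}Z^v[q]$.

### 2.3. Interventions

A *query* consists of a treatment set $A\subseteq V$, an outcome set $Y\subseteq V$, and for each $\alpha\in A$ a set $W_\alpha\subseteq V$ containing $\alpha$. A *regime* $\rho$ specifies, for each $\alpha\in A$, a bounded nonnegative rate that depends only on the past of $W_\alpha$. The rate zero is allowed, so that events can be prevented. As in [22], the intervened law $P^\rho$ is obtained by substituting these rates and keeping all others. The *effect* of $\rho$ is the law of $X^Y$ under $P^\rho$.

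In the *experiment* $B\subseteq V$, the rates of $B$ are set to one. Let $P^B$ be the resulting law of $X^V$. Any other known, positive regime on $B$ gives the same information, as its factors can be divided out. We fix a nonempty family $\mathcal B$ of experiments and call $(P^B)_{B\in\mathcal B}$ the *data*. Purely observational data correspond to $\mathcal B=\{\emptyset\}$.

**Definition 2.3** (Identification). The effect of $\rho$ is *identified at $M$* in a class of models if every model in the class with the same data as $M$ has the same effect.

For models $M$ and $M_1$ and $\theta\in[0,1]$, let $M_\theta$ be the following model. Its latent nodes are those of both models, with their own rates, and its observed nodes have rates $(1-\theta)r^v+\theta r^v_1$. If both models are in $\mathcal M(\mathcal G)$, then so is $M_\theta$. Its data converge to those of $M$ in total variation as $\theta\to0$.

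## 3. Identification in a known DMG

### 3.1. Hedged districts

Form $\mathcal G^*$ from $\mathcal G$ by deleting all edges with a head in $A$ and adding $\gamma\to\alpha$ for $\gamma\in W_\alpha$, $\alpha\in A$. Put

$$
H=An_{\mathcal G^*}(Y),\qquad D=H\setminus A .
$$

**Definition 3.1** (Hedged district). Let $S$ be a district of $\mathcal G_D$. A set $F\supseteq S$ is a *cover* of $S$ if

- (c1) $\mathcal G_F$ has a single district,
- (c2) every node of $F$ has a directed path to $S$ in $\mathcal G_F$,
- (c3) every single-event node of $F$ is in $S\cup \mathrm{pa}(S)$.

We say that $S$ is *hedged* if every $B\in\mathcal B$ that is disjoint from $S$ is also disjoint from some cover $F\ne S$.

A union of covers is a cover. Every cover $F\neq S$ meets $A$, since otherwise (c2) gives $F\subseteq D$ and then (c1) gives $F=S$. Conditions (c1) and (c2) are those of a hedge [25], while (c3) is new.

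**Example 3.2.** Consider the DMG with edges

$$
\gamma\to\delta\to\alpha\to\beta,\qquad \gamma\leftrightarrow\alpha,\qquad\gamma\leftrightarrow\beta,\qquad\delta\leftrightarrow\alpha .
$$

Let $A=W_\alpha=\{\alpha\}$, $Y=\{\beta\}$ and $\mathcal B=\{\emptyset\}$. Then $D=\{\beta\}$, and the only larger set that satisfies (c1) and (c2) is $V$. For random variables, the effect is therefore not identified. For counting processes, $V$ is a cover only if $\gamma$ and $\delta$ are both recurrent. In that case the effect is identified at no model. If one of them is single-event, it is identified at every model. Both claims follow from the theorems below.

### 3.2. An identification algorithm

Following the notation of [26], define for $F\subseteq V$

$$
Q[F]=\int Z^{F\cup L}\,d\nu_L .
$$

This is the density of $P^{V\setminus F}$.

**Lemma 3.3.** Let $M\in\mathcal M(\mathcal G)$ and $F\subseteq V$. Then $Q[F]$ depends only on the paths of $F\cup\mathrm{pa}(F)$, and the following hold.

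1. If $F'\subseteq F$ and there is no directed edge from $F\setminus F'$ to $F'$, then $Q[F']=\int Q[F]\,d\nu_{F\setminus F'}$.
2. If $F_1,\dots,F_m$ are the districts of $\mathcal G_F$, then $Q[F]=\prod_iQ[F_i]$ and $Q[F_i]=\prod_{v\in F_i}Z^v[Q[F]]$.

Let $S$ be a district of $\mathcal G_D$ and let $B$ be disjoint from $S$. Let $E$ be the set of single-event nodes outside $S\cup\mathrm{pa}(S)\cup B$. The following algorithm acts on a density $q$ of $X^{V\setminus E}$, and we denote its output by $\Phi(q)$.

**Algorithm 1.** Start with $F=V\setminus(B\cup E)$. Repeat the following steps until $F$ no longer changes, and return $q$.

1. Put $F'=An_{\mathcal G_F}(S)$, and replace $q$ by $\int q\,d\nu_{F\setminus F'}$.
2. Replace $F$ by the district of $\mathcal G_{F'}$ that contains $S$, and $q$ by $\prod_{v\in F}Z^v[q]$.

No step removes a node of a cover disjoint from $B$, and the final set is itself a cover. The final set is therefore the largest cover disjoint from $B$. In particular, one can decide in polynomial time whether $S$ is hedged.

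The nodes of $E$ are left out from the start, although no experiment was made on them. The reason is that an event just after time zero carries almost no information about the other processes, and a single-event process reveals nothing further. Limits at time zero have been used for identification in other duration models, see e.g. [10].

**Proposition 3.4.** Let $M\in\mathcal M(\mathcal G)$, and assume that $S$ is the only cover of $S$ disjoint from $B$. Let $q(\cdot\mid x_E)$ be the conditional density under $P^B$ of $X^{V\setminus E}$, given that the processes in $E$ have their events at times $x_E$. Then

$$
\lim_{h\downarrow0}\ \operatorname*{ess\,sup}_{x_E\in(0,h]^E}\ \big\|\Phi(q(\cdot\mid x_E))-Q[S]\big\|_{L^1(\nu)}=0 .
$$

If $E=\emptyset$, this says that $\Phi$ maps the density of $P^B$ to $Q[S]$.

**Theorem 3.5.** If no district of $\mathcal G_D$ is hedged, then the effect of every regime is identified at every model in $\mathcal M(\mathcal G)$. Its density is

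$$
\int Z_\rho^{A\cap H}\prod_S Q[S]\ d\nu_{H\setminus Y}, \tag{3.1}
$$

where $Z_\rho$ is computed from the regime, $S$ runs over the districts of $\mathcal G_D$, and each $Q[S]$ is given by Proposition 3.4.

**Example 3.6** (Front door with feedback). Let $\mathcal G$ have the edges $\alpha\rightleftarrows\gamma\rightleftarrows\beta$ and $\alpha\leftrightarrow\beta$, and use the query of Example 3.2. Treatment and outcome are confounded, and all nodes are in one strongly connected component. Still, neither $\{\gamma\}$ nor $\{\beta\}$ is hedged. If $q$ is the observed density, Lemma 3.3 shows that the effect has density

$$
\iint Z^\alpha_\rho\,Z^\gamma[q]\,\Big(\int Z^\alpha[q]\,Z^\beta[q]\,d\nu_\alpha\Big)\,d\nu_\alpha\,d\nu_\gamma .
$$

### 3.3. Perturbations of a model

We now fix $M\in\mathcal M(\mathcal G)$ and look for another model with the same data. For a node $v$ and a window $I=(a,b]$, put $\pi=1-e^{-(b-a)}$. Let $\tau$ be the first event of $v$ in $I$, or $b$ if there is none. Define

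$$
\chi=R^v_a\big(1\{X^v_b>X^v_a\}-\pi\big),\qquad \zeta=Z^v_\tau/Z^v_a .
$$

The variable $\chi$ depends only on the path of $v$, and under $\nu$ it has mean zero given the past at $a$. The variable $\zeta$ is bounded between positive constants, and $\zeta=1$ if $v$ has rate one.

A *direction* for $v$ in $I$ is a function

$$
g=\varphi\,(1-1/\zeta)+\psi\,\chi/\zeta ,
$$

where the *coefficients* $\varphi$ and $\psi$ are bounded functions of the paths up to time $a$.

**Lemma 3.7.** Let $g_1,\dots,g_k$ be directions for $v$ in disjoint windows, with sufficiently small coefficients. Then $Z^v(1+\sum_jg_j)$ is the factor of a rate that is bounded between positive constants. This rate depends only on the old parents of $v$ and on the nodes on which the coefficients depend.

Divide $(0,T]$ into consecutive windows $I_0,\dots,I_{2n}$ of equal length. We call a direction for $v$ *admissible* if its window is one of $I_1,\dots,I_{2n}$ and its coefficients depend only on parents of $v$ in $\mathcal G$. The next lemma uses products of centered latent variables, an idea related to the parity constructions in [25] and the perturbations in [6].

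**Lemma 3.8.** Let $K_1,\dots,K_m\subseteq V$ have a common node, and assume that each $\mathcal G_{K_j}$ has a single district. Let $g_{j,v}$, $v\in K_j$, be admissible directions. For small $\varepsilon>0$ there is $M'\in\mathcal M(\mathcal G)$, obtained by adding latent nodes, with the following property. Under any regime on any set $A'\subseteq V$, the law of $X^{V\cup L}$ in $M'$ has density

$$
1+\varepsilon\sum_{j:\ K_j\cap A'=\emptyset}\ \prod_{v\in K_j}g_{j,v}
$$

with respect to its law in $M$.

Let $t_*$ be the right endpoint of $I_n$. Let $\mathcal E$ be the event that no single-event node of $\mathrm{pa}(S)\setminus S$ has an event in $(0,t_*]$.

**Proposition 3.9.** Let $S$ be hedged. For $s\in S$, let $g_s$ be an admissible direction in a window after $t_*$, and put $\Gamma=1_{\mathcal E}\prod_{s\in S}g_s$. There are $\varepsilon>0$ and $M'\in\mathcal M(\mathcal G)$ such that $M'$ has the same data as $M$ and, for every regime $\rho$ on $A$,

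$$
dP^\rho_{M'}=(1+\varepsilon\Gamma)\,dP^\rho_M\quad\text{on the paths of }V\cup L .
$$

**Theorem 3.10.** Let $S$ be a hedged district.

1. If $S\subseteq Y$, then for every regime and every $M\in\mathcal M(\mathcal G)$, the effect is not identified at $M$.
2. In general, there are a regime $\rho$ and a model $M_1\in\mathcal M(\mathcal G)$ such that, for every $M\in\mathcal M(\mathcal G)$, the effect of $\rho$ is identified at $M_\theta$ for only finitely many $\theta\in[0,1]$. If $W_\alpha=\{\alpha\}$ for all $\alpha\in A$, then $\rho$ can be chosen arbitrarily.

The exceptions in part 2 cannot be avoided. In the graph $\alpha\to\gamma\to\beta$ with $\alpha\leftrightarrow\gamma$, the district $\{\gamma\}$ is hedged for the query of Example 3.2. Yet if $\beta$ has rate one, the data reveal that $\alpha$ has no effect on $\beta$.

**Corollary 3.11.** The effects of all regimes of a query are identified at all models in $\mathcal M(\mathcal G)$ if and only if no district of $\mathcal G_D$ is hedged.

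## 4. Identification in a Markov equivalence class

### 4.1. Faithfulness

Let $\mathcal I(P^B)$ be the set of triples $(\alpha,\beta,C)$, $\alpha\notin C$, such that $\beta$ is *locally independent* of $\alpha$ given $C$ in experiment $B$. This means that, for almost every $t$, the conditional expectation of $\lambda^\beta_t$ given the past of $C\cup\{\alpha\}$ depends only on the past of $C$. By (F2), this is a property of $P^B$.

Let $\mathcal G^B$ be obtained by deleting all edges with a head in $B$, except the directed loops at single-event nodes.

**Definition 4.1** (Faithfulness). A model is *faithful to $\mathcal G$* if it is in $\mathcal M(\mathcal G)$ and $\mathcal I(P^B)=\mathcal I(\mathcal G^B)$ for all $B\in\mathcal B$. Let $\mathcal F$ be the class of models that are faithful to some DMG with all loops.

Note that this assumption concerns only independences among observed processes. The first part of the next proposition is the global Markov property, see [3, 20]. The other parts are continuous-time counterparts of results of Geiger and Pearl [9] and Meek [17], and their proofs follow the same plan.

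**Proposition 4.2.**

1. If $M\in\mathcal M(\mathcal G)$, then $\mathcal I(\mathcal G^B)\subseteq\mathcal I(P^B)$ for all $B$.
2. There is a model that is faithful to $\mathcal G$.
3. If $M$ is faithful to $\mathcal G$ and $M_1\in\mathcal M(\mathcal G)$, then $M_\theta$ is faithful to $\mathcal G$ for all but finitely many $\theta$.

### 4.2. The greatest element

Two DMGs with all loops are *$\mathcal B$-equivalent* if $\mathcal I(\mathcal G_1^B)=\mathcal I(\mathcal G_2^B)$ for all $B\in\mathcal B$. Define a DMG $\mathcal N$ as follows. An edge belongs to $\mathcal N$ if, for every $B\in\mathcal B$, it is either of a kind deleted in experiment $B$ or an edge of $\mathcal N(\mathcal G^B)$. If a model is faithful to $\mathcal G$, then $\mathcal N$ is determined by its data.

**Proposition 4.3.** The DMG $\mathcal N$ is $\mathcal B$-equivalent to $\mathcal G$, and it contains every DMG that is $\mathcal B$-equivalent to $\mathcal G$.

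We can now state the main result. In it, $D$ and the hedged districts are computed in $\mathcal N$.

**Theorem 4.4.** Let $M$ be faithful to $\mathcal G$.

1. A model with the same data as $M$ is in $\mathcal F$ if and only if it is in $\mathcal M(\mathcal N)$.
2. If no district is hedged, then the effect of every regime is identified at $M$ in $\mathcal F$, and it is given by (3.1).
3. If a hedged district is contained in $Y$, then the effect of no regime is identified at $M$ in $\mathcal F$.
4. If there is a hedged district, then there are a regime and a model $M_1$ such that, for all but finitely many $\theta$, the model $M_\theta$ is faithful to $\mathcal N$ and the effect is not identified at $M_\theta$ in $\mathcal F$.

**Corollary 4.5.** The effects of all regimes of a query are identified in $\mathcal F$ at all models faithful to a member of the class of $\mathcal G$ if and only if $\mathcal N$ has no hedged district. If $Y\supseteq V\setminus A$, then each effect is identified at all of these models or at none.

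**Example 4.6** (Front door, continued). Adding $\alpha\to\beta$ in Example 3.6 does not change the independence model. Ancestry is unchanged, and on a $\mu$-connecting walk the new edge can be replaced by $\alpha\leftrightarrow\beta$. The only exception is when this makes $\alpha$ a collider outside $An(C)$, and then $\alpha\to\gamma\to\beta$ can be used. In the larger graph, $\{\alpha,\beta\}$ covers $\{\beta\}$. By Theorems 3.10 and 4.4, the effect is identified at no faithful model when the graph is unknown.

Consider instead $\delta\to\alpha\to\gamma\to\beta\to\alpha$ with $\gamma\leftrightarrow\beta$, and the same query. Given all other nodes, $\gamma$ and $\beta$ are $\mu$-separated from $\delta$, and $\delta$ is $\mu$-separated from $\alpha$. A bidirected edge between $\alpha$ and another node would destroy one of these separations. Hence $\{\alpha\}$ is a district of $\mathcal N$, no district is hedged, and the effect is identified without knowledge of the graph.

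## 5. Discussion and conclusion

We have characterized the effects that are identified in partially observed counting processes, both when the graph is given and when it must be learned. The greatest element is what connects the two problems. The true model is already a model of $\mathcal N$, so it can be perturbed along any hedged district of $\mathcal N$, and the perturbed model remains faithful because the data do not change. A greatest element has recently been found for a separation criterion on path space as well [14], and a similar argument may apply there.

The results have some limitations. Rates are bounded above and below, and we have not treated baseline variables, terminal events or diffusions. When all observed processes are recurrent, the proofs remain valid if each latent node also carries an independent baseline variable. With single-event processes, the proof of Proposition 3.4 needs the absence of such variables, since an early event is informative about them. Identification through early events also rests on a vanishing fraction of the population, and we make no claim about rates of estimation.

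Finally, the criterion is easy to check once $\mathcal N$ is available, but Markov equivalence of DMGs is coNP-complete to decide [18]. Any supergraph of $\mathcal N$ gives a valid sufficient condition, and the weak equivalence classes of [18] provide such supergraphs at a lower cost.

# Supplementary material

## A. Proofs

We write $|x|$ for the total number of events of a collection of paths $x$. Every function $\kappa^{1+|x|}$, with $\kappa$ a constant, is $\nu$-integrable.

**Proof of Lemma 3.3.** Let $L(F)$ be the set of latent nodes that have a directed path to $F$ whose interior is latent. The product $Z^{F\cup L(F)}$ depends only on the paths of $F\cup\mathrm{pa}(F)\cup L(F)$, where parents are taken in $\mathcal G$. By (F1), the remaining latent factors integrate to one, so

$$
Q[F]=\int Z^{F\cup L(F)}\,d\nu_{L(F)} .
$$

This gives the first claim. In part 1, $Z^{F'\cup L(F')}$ does not depend on the paths of $K=(F\setminus F')\cup(L\setminus L(F'))$, and $Z^K$ integrates to one.

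In part 2, the sets $L(F_i)$ are disjoint, as a common node would give a bidirected edge between two districts. Fubini's theorem gives $Q[F]=\prod_iQ[F_i]$. Under $Q[F_i]$, the nodes outside $F_i$ have observed rate one by (F2). Therefore

$$
Q[F]=\prod_i\prod_{v\in F_i}Z^v[Q[F_i]] .
$$

By (F1), the rates in this product are the observed rates of $Q[F]$. ∎

**Proof of Proposition 3.4.** Let $\mathcal Q_\kappa$ be the set of densities whose observed rates are in $[1/\kappa,\kappa]$, where $\kappa\ge1$. By (F1) and (F2), both steps of Algorithm 1 map $\mathcal Q_\kappa$ into itself. Its members lie between $\kappa_1^{-1-|x|}$ and $\kappa_1^{1+|x|}$ for a constant $\kappa_1$.

We first show that $\Phi$ is uniformly continuous on $\mathcal Q_\kappa$ in $L^1(\nu)$. Step 1 is a contraction. For step 2, consider a sequence of pairs $q,q'\in\mathcal Q_\kappa$ with $\|q-q'\|_1\to0$. Let $\lambda$ and $\lambda'$ be their intensities at a node $v$, and put

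$$
G=\int_0^T\operatorname{sign}(\lambda_t-\lambda'_t)\,(dX^v_t-\lambda'_t\,dt).
$$

Then $E_{q'}G=0$ and $|G|\le|x|+\kappa T$, so

$$
E_q\int_0^T|\lambda_t-\lambda'_t|\,dt=E_qG-E_{q'}G\le\int|q-q'|\,(|x|+\kappa T)\,d\nu .
$$

The right-hand side tends to zero by domination. By the lower bound on $q$, the bounded variable $\int|\lambda_t-\lambda_t'|\,dt$ tends to zero in $\nu$-probability, and hence in $\nu$-mean. Moreover,

$$
E_\nu\big|\log Z^v[q]-\log Z^v[q']\big|\le(\kappa+1)\,E_\nu\int_0^T|\lambda_t-\lambda'_t|\,dt .
$$

The difference between the two outputs of step 2 thus tends to zero in $\nu$-probability, and by domination in $L^1$.

Now freeze the paths of $E$ at $x_E\in(0,h]^E$. This gives a model in $\mathcal M(\mathcal G_{V\setminus E})$ with the same bounds on the rates. Let $k(\cdot\mid x_E)$ be its observed density in experiment $B$. As $E$ is disjoint from $S\cup\mathrm{pa}(S)$, freezing does not change $Q[S]$. The algorithm ends with $F=S$, so Lemma 3.3 gives

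$$
\Phi(k(\cdot\mid x_E))=Q[S].
$$

In experiment $B$, the conditional law of all other processes given $x_E$ is the law of the frozen model, re-weighted by a multiple of $Z^E$. As the nodes of $E$ are single-event, $Z^E$ lies between positive constants that do not depend on $h$. It is also constant on the event that no process outside $E$ has an event in $(0,h]$. This event has probability $1-O(h)$ in the frozen model. Hence

$$
\|q(\cdot\mid x_E)-k(\cdot\mid x_E)\|_1=O(h),
$$

uniformly in $x_E$. Re-weighting by a function with values in $[1/c,c]$ changes the rates by a factor of at most $c^2$, so both densities are in a fixed $\mathcal Q_\kappa$. Uniform continuity of $\Phi$ completes the proof. ∎

**Proof of Theorem 3.5.** Under the regime, the factors of $H\cup L(D)$ depend only on the paths of $H\cup L(D)$. The other factors integrate to one. Thus $X^H$ has density $Z^{A\cap H}_\rho Q[D]$, and Lemma 3.3 gives (3.1). If $S$ is not hedged, some $B\in\mathcal B$ satisfies the assumption of Proposition 3.4. The set $(0,h]^E$ has positive probability for every $h$, so $P^B$ determines $Q[S]$. ∎

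**Proof of Lemma 3.7.** Consider first a single direction $g$ in $(a,b]$. If $v$ is not at risk at $a$, then $g=0$. Otherwise, let $r^\circ$ be the rate of $v$ computed as if $v$ had no event after $a$, and put

$$
s_t=\exp\Big(-\int_a^tr^\circ_u\,du\Big),\qquad f_t=r_t^\circ s_t,\qquad e_t=e^{-(t-a)} .
$$

Then $\zeta=f_\tau/e_\tau$ if $v$ has an event in the window, and $\zeta=s_b/e_b$ otherwise. Define

$$
f'_t=(1+\varphi)f_t+\big(\psi(1-\pi)-\varphi\big)e_t,\qquad s'_t=1-\int_a^tf'_u\,du .
$$

As $e_b=1-\pi$, we have $s'_b=(1+\varphi)s_b-(\psi\pi+\varphi)e_b$. For small coefficients, $f'$ and $s'$ are bounded between positive constants. Use the predictable rate $f'_t/s'_t$ on $(a,\tau]$ and the old rate elsewhere. Whether or not there is an event in the window, $\zeta$ is then replaced by

$$
(1+\varphi)\zeta+\psi\chi-\varphi=\zeta(1+g),
$$

and the rest of $Z^v$ is unchanged.

For several windows, proceed in chronological order, and use in the $j$th window the direction $g_j/(1+\sum_{i<j}g_i)$. Its denominator is known at the start of that window and is close to one. The resulting product telescopes to $1+\sum_jg_j$. ∎

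**Proof of Lemma 3.8.** For each $j$, choose a spanning tree of bidirected edges in $\mathcal G_{K_j}$. For each edge $e$ of each tree, add a separate latent node with rate one, whose children are the endpoints of $e$. Let $\xi_e$ be its variable $\chi$ in $I_0$, scaled to have variance one. By Lemma 3.7, for small $\varepsilon$ we can replace $Z^v$ by

$$
Z^v\Big(1+\sum_{j:\ v\in K_j}\varepsilon^{1/|K_j|}\,g_{j,v}\prod_{e}\xi_e\Big),
$$

where $e$ runs over the edges at $v$ in the $j$th tree. The new model is in $\mathcal M(\mathcal G)$.

Under a regime on $A'$, expand the product of these factors over $v\notin A'$. In each term, every such node selects one index $j$ or none. Integrate out the new latent nodes. The $\xi_e$ are independent and centered, so a term survives only if, for every edge of the $j$th tree, both endpoints select $j$ or neither does. The set of nodes that select $j$ is therefore empty or all of $K_j$. The common node selects at most one index, so at most one index is used. This leaves the stated density. ∎

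**Proof of Proposition 3.9.** The indicator $1_{\mathcal E}$ is a product of indicators, one for each single-event node of $\mathrm{pa}(S)\setminus S$. Absorb each of them into the direction of a child in $S$. Then $\Gamma=\prod_{s\in S}g_s$ with admissible directions.

*Step 1.* We show that, for every cover $F$, the function $\Gamma$ is a finite sum of products $\prod_{v\in F}g'_v$ of admissible directions.

Let $v\in F\setminus S$ have directed distance $d$ to $S$ in $\mathcal G_F$. Give $v$ the window $I_{n-d}$, and choose a child $c(v)\in F$ at distance $d-1$. The window of $c(v)$ comes after that of $v$. Let $\chi_v^\dagger$ be $1/\chi_v$ when $\chi_v\neq0$ and zero otherwise. It is a bounded function of the path of $v$. By (c3), $v$ is at risk at the start of its window on $\mathcal E$. On $\mathcal E$ we therefore have

$$
1=(1-1/\zeta_v)+(\chi_v/\zeta_v)\,\chi_v^\dagger .
$$

As $\Gamma$ vanishes outside $\mathcal E$, we may multiply it by the right-hand side for every $v\in F\setminus S$. Expand the product. Each term contains one direction for every node of $F$, and some factors $\chi_v^\dagger$. Absorb each $\chi^\dagger_v$ into the coefficients of the direction of $c(v)$. That direction remains admissible.

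*Step 2.* Let $B_1,\dots,B_k$ be the members of $\mathcal B$ that are disjoint from $S$, and let $F_i\ne S$ be a cover disjoint from $B_i$. For $J\subseteq\{1,\dots,k\}$, the set $F_J=S\cup\bigcup_{i\in J}F_i$ is a cover. By Step 1, write $(-1)^{|J|}\Gamma$ as a sum of products over $F_J$. Apply Lemma 3.8 to all these products together. Under a regime on $A'$, the relative density is

$$
1+\varepsilon\Gamma\sum_J(-1)^{|J|}1\{F_J\cap A'=\emptyset\}
=1+\varepsilon\Gamma\,1\{S\cap A'=\emptyset\}\prod_{i=1}^k1\{F_i\cap A'\neq\emptyset\}.
$$

For $A'\in\mathcal B$, one of the indicators vanishes. For $A'=A$, they are all one, because $S\subseteq D$ and every $F_i$ meets $A$. ∎

**Proof of Theorem 3.10.** By Proposition 3.9, it suffices to find $\Gamma$ and a bounded function $f$ of $X^Y$ with $E^\rho(\Gamma f)\ne0$.

For part 1, use the window $I_{2n}$ and take $g_s=\chi_s/\zeta_s$ and $f=\prod_{s\in S}\chi_s$. Then $\Gamma f\ge0$. It is positive when no process has an event, and this has positive probability.

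For part 2, every node $v\in H\setminus Y$ has a child $c(v)$ in $\mathcal G^*$ that is closer to $Y$. Let $U$ be the smallest set that contains $S$ and is closed under $c$. Give a node of $U$ at distance $d$ from $Y$ the window $I_{2n-d}$, and put

$$
m_v=\chi_v\prod_{u\in U:\ c(u)=v}\chi_u,\qquad g_s=m_s/\zeta_s,\qquad f=\prod_{v\in U\cap Y}\chi_v .
$$

Fix a small $\eta>0$. Let $M_1$ have no latent nodes, let the nodes $v\in U\setminus(S\cup A)$ have factors $1+\eta m_v$, and let all other rates be one. This is possible by Lemma 3.7. Let $\rho$ give the nodes of $U\cap A$ factors of the same form, and the rest of $A$ rate one.

Put $\Delta(\theta)=E^\rho_{M_\theta}(\Gamma f)$, where $\Gamma$ is computed in $M_\theta$. Then

$$
\Delta(1)=\int1_{\mathcal E}\,f\prod_{s\in S}m_s\prod_{v\in U\setminus S}(1+\eta m_v)\,d\nu .
$$

Condition on the past at $t_*$. The $\chi_v$, $v\in U$, are then independent and centered. Expand the last product, and consider a term that omits $m_v$ for some $v\in U\setminus S$. Choose such a $v$ as far from $Y$ as possible. There is $u\in U$ with $c(u)=v$, and $\chi_u$ occurs exactly once in the term, which therefore integrates to zero. In the one remaining term, every $\chi_v$ occurs twice. Its conditional integral is a positive constant times the indicator that $\mathcal E$ holds and all of $U$ is at risk at $t_*$. Hence $\Delta(1)>0$.

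If $W_\alpha=\{\alpha\}$ for all $\alpha\in A$, then $U\cap A=\emptyset$. For an arbitrary regime, first integrate out the paths of $A$ after $t_*$, using (F1). The same calculation then gives $\Delta(1)>0$.

Finally, the integrand that defines $\Delta(\theta)$ is a polynomial in $\theta$ times the exponential of an affine function of $\theta$. Here we use that division by $\zeta_s$ cancels part of $Z^s$. On each complex disc, the integrand is bounded by some $\kappa^{1+|x|}$. Thus $\Delta$ is entire. It is not identically zero, so it has finitely many zeros in $[0,1]$. ∎

Corollary 3.11 follows by combining Theorems 3.5 and 3.10.

**Proof of Proposition 4.2.** In a directed graph, let $\beta^*$ denote an added sink that has the same parents as $\beta$.

*Part 1.* Let $(\alpha,\beta,C)\in\mathcal I(\mathcal G^B)$. By Theorem 2.1, this separation also holds in the directed graph of the model under experiment $B$. By [19, Proposition D.4], $C$ then separates $\alpha$ from $\beta^*$ in the moral graph of $An(\{\alpha,\beta^*\}\cup C)$. By (F1), the density of the past of this ancestral set is the product of its factors, and each factor depends on one node and its parents. Also, $\lambda^\beta_t$ is a function of the past of the parents of $\beta^*$. So $\lambda_t^\beta$ is independent of the past of $\alpha$ given the past of $C$.

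*Part 3.* Fix $B$ and $(\alpha,\beta,C)$. Let $x$ and $y$ denote the pasts of $C$ and $\alpha$ at time $t$. Let $p_t(x,y)>0$ be their density in experiment $B$ of $M_\theta$. Let $u_t(x,y)$ be the corresponding integral of $\lambda_t^\beta$ times the full density. Local independence holds if and only if

$$
\Psi(\theta)=\int_0^T\!\!\int\big(u_t(x,y)p_t(x,y')-u_t(x,y')p_t(x,y)\big)^2\,d\nu(x)\,d\nu(y)\,d\nu(y')\,dt
$$

vanishes. As in the preceding proof, $\Psi$ is entire. A local dependence that is present at one endpoint of $[0,1]$ is therefore present for all but finitely many $\theta$. Together with part 1, this proves part 3.

*Part 2.* By the last observation, we can combine finitely many models one at a time and retain the local dependences of each. It is enough to find, for each $B$ and each $(\alpha,\beta,C)\notin\mathcal I(\mathcal G^B)$, one model with that local dependence.

Replace each bidirected edge of $\mathcal G^B$ by a latent parent of its endpoints, and add $\beta^*$. A *connector* is a walk from $\alpha$ to $\beta^*$ with no noncollider in $C$, together with a *branch* for each collider. A branch is a directed path, possibly trivial, from the collider to $C$ that meets $C$ only at its end. A $\mu$-connecting walk gives a connector. Choose one with the fewest edges, counted with multiplicity. It is a tree, since each of the following operations would give a smaller connector.

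- If the walk visits $w$ twice, delete the part between the visits. If $w$ becomes a collider without having been one, the deleted part starts with a directed path from $w$ to a collider. This path, followed by the branch of that collider, contains a branch for $w$.
- If the branch of $\gamma$ meets the walk at $w\neq\gamma$, replace the part of the walk between $\gamma$ and $w$ by the corresponding part of the branch. If $w$ is then a collider, use the rest of the branch for $w$.
- If the branches of $\gamma$ and $\gamma'$ meet at $w$, replace the part of the walk between $\gamma$ and $\gamma'$ by the two pieces that lead to $w$. Use the rest of one branch for $w$.

Let $u$ be the node that precedes $\beta^*$. If $\beta\notin C$ is in the tree, then $\beta=u$, since otherwise the edge $\beta\to\beta^*$ would give a smaller connector.

Delete $\beta^*$, and give the remaining nodes of the tree disjoint windows before some $t_0<T$, with parents before children. A node $v$ that has parents in the tree gets the factor $1+\eta m_v$, where $m_v$ is $\chi_v$ times the variables $\chi$ of these parents. After $t_0$, give $\beta$ the rate $1+\chi_u/2$, unless $u=\beta$ is single-event. All other rates are one. No node of $B$ has been changed, so the experiment does not affect this model. Let $\Lambda$ be the intensity of $\beta$ immediately after $t_0$, and let $\mathcal O$ be the past of $C\cup\{\alpha\}$ at $t_0$.

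We claim that $E(\Lambda\mid\mathcal O)$ takes two different constant values on the following events. In both, $C$ has no events. In the first, $\alpha$ has no event, and in the second it has exactly one, in its window.

If $u=\alpha$, the claim is immediate. Otherwise, write $\Lambda=R\,\phi(X^u)$, where $R=R^\beta_{t_0}$ if $u\neq\beta$ and $R=1$ if $u=\beta$. The function $\phi$ has nonzero covariance with $\chi_u$ under $\nu$. The factor $R$ either equals one on both events or is independent of the tree and of $\mathcal O$. For every node $v\ne u$ of the tree outside $C\cup\{\alpha\}$, the variable $\chi_v$ occurs in exactly two of the monomials $m$, and these shared variables connect all the monomials. For $u$, $\alpha$ and each end of a branch, the variable $\chi$ occurs in exactly one monomial.

Expand $\prod(1+\eta m_v)$ and integrate out the nodes outside $C\cup\{\alpha\}$. Only the constant term survives, so $\mathcal O$ has density one. If we first multiply by $\phi(X^u)$, the product of all the monomials survives as well. Hence

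$$
E(\phi(X^u)\mid\mathcal O)=c_1+c_2\,\chi_\alpha\prod_{\gamma}\chi_\gamma,\qquad c_2\neq0,
$$

where $\gamma$ runs over the ends of the branches. This proves the claim.

Extend both events by requiring that $C\cup\{\alpha\}$ has no event in $(t_0,t)$. They have positive probability and the same past of $C$. The conditional intensity of $\beta$ at $t$ differs from $E(\Lambda\mid\mathcal O)$ by $O(t-t_0)$ on them. Local independence therefore fails for all $t$ in an interval to the right of $t_0$. ∎

**Proof of Proposition 4.3.** Let $\mathcal G_1$ be $\mathcal B$-equivalent to $\mathcal G$. An edge of $\mathcal G_1$ that is not deleted in experiment $B$ belongs to $\mathcal G_1^B$, and by Theorem 2.1 it belongs to $\mathcal N(\mathcal G^B)$. Hence $\mathcal G_1\subseteq\mathcal N$. In particular, $\mathcal G^B\subseteq\mathcal N^B\subseteq\mathcal N(\mathcal G^B)$ for each $B\in\mathcal B$. Theorem 2.1 gives $\mathcal I(\mathcal N^B)=\mathcal I(\mathcal G^B)$. ∎

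**Proof of Theorem 4.4.** Let $M'$ have the same data as $M$. If $M'$ is faithful to $\mathcal G'$, then $\mathcal G'$ is $\mathcal B$-equivalent to $\mathcal G$. Thus $\mathcal G'\subseteq\mathcal N$, and $M'\in\mathcal M(\mathcal N)$. Conversely, if $M'\in\mathcal M(\mathcal N)$, then $M'$ is faithful to $\mathcal N$, because

$$
\mathcal I(P^B)=\mathcal I(\mathcal G^B)=\mathcal I(\mathcal N^B)\qquad\text{for all }B\in\mathcal B .
$$

This proves part 1. It follows that identification at $M$ in $\mathcal F$ is the same as identification at $M$ in $\mathcal M(\mathcal N)$. Parts 2 and 3 are then Theorem 3.5 and Theorem 3.10(1) for the graph $\mathcal N$.

For part 4, take $\rho$ and $M_1$ from Theorem 3.10(2) for $\mathcal N$. As $M$ is faithful to $\mathcal N$, Proposition 4.2(3) shows that so is $M_\theta$ for all but finitely many $\theta$. Now apply part 1 to $M_\theta$. ∎

**Proof of Corollary 4.5.** Faithful models exist by Proposition 4.2(2), so the equivalence follows from parts 2 and 4 of Theorem 4.4. If $Y\supseteq V\setminus A$, then every district of $\mathcal N_D$ is contained in $Y$, and parts 2 and 3 give the dichotomy. ∎
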